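# Optimal acceleration beyond log-concavity via Hamiltonian Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** For log-concave targets, momentum lowers the cost of sampling from $\kappa$ to $\sqrt\kappa$ gradient queries, where $\kappa$ is the condition number. For non-log-concave targets in the standard setting of Hamiltonian Monte Carlo (HMC), namely isoperimetry and a Frobenius-Lipschitz Hessian, the known bounds are linear in $\kappa$. We show that acceleration is possible in this setting and determine its exact extent. Let $\kappa_{\rm H}\ge1$ be the third-order condition number. From a warm start, a Metropolized variant of HMC uses $\widetilde O(\kappa^{1/2}\kappa_{\rm H}^{1/3}+\kappa_{\rm H}^{2/3}d^{1/4})$ queries. Conversely, every first-order algorithm needs $\Omega(\min\{d,\kappa,\kappa^{1/2}\kappa_{\rm H}^{1/3}\})$ queries. The two bounds match up to logarithms for ill-conditioned, high-dimensional targets. Under a log-Sobolev inequality we also obtain $\sqrt\kappa$ scaling from a cold start. The mechanism is that a Lipschitz Hessian by itself makes strong negative curvature rare.

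## 1 Introduction

Hamiltonian Monte Carlo samples from a density $\pi\propto\exp(-V)$ on $\mathbb R^d$ by simulating a particle with momentum. Momentum is expected to improve the dependence on both the dimension and the conditioning. The standard setting for studying this has three parameters: the Poincaré constant $1/\alpha$ of $\pi$, the Lipschitz constant $\beta$ of $\nabla V$, and the Lipschitz constant $\beta_{\rm H}$ of $\nabla^2V$ in Frobenius norm. They define the condition numbers
$$\kappa:=\beta/\alpha,\qquad \kappa_{\rm H}:=\beta_{\rm H}/\alpha^{3/2}.$$

**The dimension improves without convexity.** Chen, Gatmiry and Jiang [CGJ26] proved that Metropolized HMC needs $\widetilde O((\kappa+\kappa_{\rm H}^{2/3})d^{1/4})$ queries from a warm start, assuming isoperimetry in place of convexity. Zhang, Altschuler and Chewi [ZAC26] removed the warm start. The dependence on $\kappa$ in these bounds is the same as for methods without momentum.

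**The conditioning improves with convexity.** For strongly convex $V$, kinetic dynamics converge at the accelerated rate $\sqrt\alpha$ [CLW23]. Oberdörster [Obe26] recently obtained $\widetilde O((\kappa^{1/2}+\kappa_{\rm H}^{1/2})d^{1/4})$ queries for a Metropolized scheme in that case. The accelerated guarantees that we know of all assume convexity or a pointwise lower bound on $\nabla^2V$. With only $\nabla^2V\succeq-\beta I$, they give no gain.

Many targets to which HMC is applied, such as hierarchical posteriors, are not log-concave. This leaves a basic question:

> *Can $o(\kappa)$ queries suffice without log-concavity, and if so, what is the optimal number?*

### 1.1 Contributions

We answer this question under the assumptions above. In this subsection $\kappa_{\rm H}\ge1$.

**Theorem 1.1** (Informal statement of Theorem 3.1). *From a warm start, a Metropolized variant of HMC samples to high accuracy using $\widetilde O(\kappa^{1/2}\kappa_{\rm H}^{1/3}+\kappa_{\rm H}^{2/3}d^{1/4})$ first-order queries.*

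This is never worse than the bound of [CGJ26], and it is $o(\kappa)$ once $\kappa\gg\kappa_{\rm H}^{2/3}d^{1/4}$. The term containing $\kappa$ has no polynomial factor of $d$, and it cannot be improved.

**Theorem 1.2** (Informal statement of Theorem 3.2). *Every first-order algorithm needs $\Omega(\min\{d,\kappa,\kappa^{1/2}\kappa_{\rm H}^{1/3}\})$ queries, even from a warm start and under a log-Sobolev inequality.*

Hence the query complexity from a warm start is
$$\widetilde\Theta\big(\kappa^{1/2}\kappa_{\rm H}^{1/3}\big)\qquad\text{whenever}\qquad \kappa\ge\kappa_{\rm H}^{2/3}d^{1/2}\quad\text{and}\quad d\ge\kappa^{1/2}\kappa_{\rm H}^{1/3}.$$
For constant $\kappa_{\rm H}$, this is the range $d^{1/2}\lesssim\kappa\lesssim d^2$. Theorem 1.2 also shows that some third-order assumption is needed: without one, $\Omega(\min\{d,\kappa\})$ queries are necessary.

Acceleration persists without the warm start.

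**Theorem 1.3** (Informal statement of Theorem 3.3). *Under a log-Sobolev inequality, $\widetilde O(\kappa^{1/2}\kappa_{\rm H}^{1/3}d^{1/6}+\kappa_{\rm H}^{2/3}d^{1/3})$ first-order and Hessian-vector queries suffice from a cold start.*

**Remark 1.4** (Convex potentials). For convex $V$, the proof of Theorem 1.1 gives $\widetilde O(\kappa^{1/2}+\kappa_{\rm H}^{1/2}d^{1/4})$. This removes the factor $d^{1/4}$ from the first term in [Obe26].

**Remark 1.5** (What remains open). We do not determine the complexity outside the range displayed above. We also do not know whether the factor $d^{1/6}$ in Theorem 1.3 is necessary.

### 1.2 Related work

**Dimension dependence.** Without third-order assumptions, high-accuracy log-concave sampling now takes $\widetilde O(d^{1/5})$ queries at fixed $\kappa$ [CCLZ26b]. At constant accuracy, $d^{o(1)}$ queries suffice [Ope26], and [GYH+26] carries subpolynomial bounds beyond log-concavity. By Theorem 1.2, no bound that ignores third derivatives can be $\kappa^{1-c}d^{o(1)}$ for non-log-concave targets.

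**Accelerated sampling.** Our test-function argument descends from hypocoercivity theory [DMS15, AAMN24, CLW23, EL24]. In particular, [CLW23] gives the continuous-time rate $\alpha/\sqrt{\alpha+R}$ when $\nabla^2V\succeq-RI$. Other recent accelerated samplers include [CCLZ26a, YGC26]. We handle rare events through a weak Poincaré inequality, as in [ALPW22].

**Non-convex optimization.** A Lipschitz Hessian is known to permit accelerated search for stationary points [AAB+17, CDHS18, JNJ18]. Our upper bounds are sampling analogues, and §8 uses the trust-region scale of those works.

**Integrators.** Our integrator approximates the implicit midpoint rule, which was used for HMC in [PP19, BL21].

**Lower bounds.** We use the conditional structure of Wishart matrices from [BHSW20], and the idea from [CdL+23] of reducing trace estimation to sampling. The hard instance is a relative of Neal's funnel [Nea03]. Zhou and Suzuki [ZS26] study query complexity under a log-Sobolev inequality, which is the case $\kappa_{\rm H}=\infty$ of our setting. We claim no priority for that endpoint.

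## 2 Background

### 2.1 Assumptions and notation

Write $Q:=\nabla^2V=Q_+-Q_-$ for the Hessian and its positive and negative parts. Let $H(x,p):=V(x)+|p|^2/2$ and $\boldsymbol\pi\propto e^{-H}$. We write $\|\cdot\|_q$ for $L^q$ norms and $\|\cdot\|$ for the $L^2$ norm, with the Euclidean or Frobenius norm inside. Constants $c,C$ and those hidden in $\lesssim$ are absolute. A first-order query returns $(V(x),\nabla V(x))$.

**Assumption 2.1.** $V\in C^3$, and for all $x,y$ we have $\|Q(x)\|_{\rm op}\le\beta$ and $\|Q(x)-Q(y)\|_{\rm F}\le\beta_{\rm H}|x-y|$.

The tensor $\nabla^3V$ is symmetric. So contracting any one of its slots with a unit vector leaves a matrix of Frobenius norm at most $\beta_{\rm H}$.

**Assumption 2.2.** For all smooth $f$, one of the following holds.

- (a) Log-Sobolev: $\operatorname{ent}_\pi f^2\le\frac2\alpha\mathbb E_\pi|\nabla f|^2$.
- (b) Poincaré: $\operatorname{var}_\pi f\le\frac1\alpha\mathbb E_\pi|\nabla f|^2$.

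Condition (a) implies (b), and (b) implies $\kappa\ge1$.

### 2.2 The algorithm

Fix an integer $J$. For $t\in\mathbb R$ define
$$F_t(\bar x):=\nabla V(m^J),\qquad m^0:=\bar x,\qquad m^{l+1}:=\bar x-\tfrac{t^2}4\nabla V(m^l).$$
Let $\Theta_t:(x,p)\mapsto(x',p')$ be the leapfrog step with this force:
$$\bar x=x+\tfrac t2p,\qquad p'=p-tF_t(\bar x),\qquad x'=\bar x+\tfrac t2p'.$$
For every $J$, the map $\Theta_t$ preserves volume and $\Theta_t^{-1}=\Theta_{-t}$. The case $J=0$ is ordinary leapfrog, and $J=\infty$ is the implicit midpoint rule.

Fix a horizon $\tau=nh$ with $n\in\mathbb N$. For $T=jh+t$ with $0\le t<h$, put $\Psi_T:=\Theta_t\circ\Theta_h^j$. One iteration from $x$ stays put with probability $1/2$, and otherwise does the following.

- *Refresh:* draw $p\sim\mathcal N(0,I)$, $T\sim\mathrm{Unif}[0,\tau]$, and a uniform sign $\pm$.
- *Integrate:* set $(x',p'):=\Psi_T^{\pm1}(x,p)$.
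- *Accept:* move to $x'$ with probability $1\wedge e^{H(x,p)-H(x',p')}$.

The proposal is symmetric with respect to Lebesgue measure on phase space. Hence the kernel $P$ is $\pi$-reversible, with spectrum in $[0,1]$. An iteration uses $O(nJ)$ queries.

### 2.3 Standard facts

See [BGL14] for background. Put $\operatorname{div}_\pi Y:=\operatorname{div}Y-\nabla V\cdot Y$ and $\mathcal Lu:=\operatorname{div}_\pi\nabla u$.

**(F1)** For vector fields $Y\in W^{1,2}(\pi)$,
$$\|\operatorname{div}_\pi Y\|^2=\mathbb E_\pi\operatorname{tr}(\nabla Y\,\nabla Y)+\mathbb E_\pi Y^\top QY.$$
For $u$ in the domain of $\mathcal L$ and $Y=\nabla u$, this is Bochner's identity.

**(F2)** If $Q\succeq-\beta I$, then $|\nabla e^{s\mathcal L}f|\lesssim(s^{-1/2}+\sqrt\beta)\|f\|_\infty$.

**(F3)** A $\frac34$-strongly log-concave measure satisfies the log-Sobolev inequality with $\alpha=\frac34$. Consequently $\|f-\mathbb Ef\|_q\lesssim\sqrt q\,\|\nabla f\|_q$ for $q\ge2$ [AS94].

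## 3 Main results

### 3.1 Formal statements

Below, $\varepsilon\in(0,1/2)$, and $\widetilde O$ hides a fixed power of the logarithm $\ell$.

**Theorem 3.1** (Acceleration without convexity). *Suppose Assumptions 2.1 and 2.2(b) hold, and $1+\chi^2(\mu_0\|\pi)\le M$. Put $\ell:=\log(2\kappa(1+\kappa_{\rm H})dM/\varepsilon)$. For suitable $\tau,n,J,N$, the algorithm of §2.2 achieves $\mathsf{TV}(\mu_0P^N,\pi)\le\varepsilon$ using*
$$\widetilde O\big(\kappa^{1/2}(1+\kappa_{\rm H}^{1/3})+(\kappa_{\rm H}^{1/2}+\kappa_{\rm H}^{2/3})\,d^{1/4}\big)$$
*first-order queries. If $V$ is convex, then $\widetilde O(\kappa^{1/2}+\kappa_{\rm H}^{1/2}d^{1/4})$ queries suffice.*

**Theorem 3.2** (Lower bound). *Let $d,\kappa,\kappa_{\rm H}\ge C$. Consider a randomized algorithm that receives $\lfloor c\min\{d,\kappa,\kappa_{\rm H}^{2/3}\}\rfloor\ge1$ independent samples from a distribution $\mu_0$ with $\chi^2(\mu_0\|\pi)\le\kappa$. Suppose that its output is within $1/10$ of $\pi$ in total variation, for every such $\mu_0$ and every $V$ that is minimized at $0$ and satisfies Assumptions 2.1 and 2.2(a). Then in the worst case it makes*
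$$\Omega\big(\min\{d,\ \kappa,\ \kappa^{1/2}\kappa_{\rm H}^{1/3}\}\big)$$
*queries. This remains true if Hessian-vector products are allowed.*

Theorem 3.1 depends only polylogarithmically on $M$, so it covers the warm starts in Theorem 3.2.

**Theorem 3.3** (Cold start). *Suppose Assumptions 2.1 and 2.2(a) hold, and a sample from $\mu_0$ is available. Let $D\ge d+\log(1+\chi^2(\mu_0\|\pi))$ and $\ell:=\log(2\kappa(1+\kappa_{\rm H})D/\varepsilon)$. One can sample within $\varepsilon$ of $\pi$ in total variation using*
$$\widetilde O\big(\kappa^{1/2}(1+\kappa_{\rm H}^{1/3}D^{1/6})+\kappa_{\rm H}^{2/3}D^{1/3}\big)$$
*first-order and Hessian-vector queries.*

Theorem 1.3 is the usual cold-start case $D=\widetilde O(d)$.

### 3.2 Proof of Theorem 3.1

The proof has two ingredients, established in §5 and §6. The first uses neither isoperimetry nor the value of $\beta$.

**Proposition 3.4** (Negative curvature is rare). *Under Assumption 2.1, for all $q\ge2+\log d$,*
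$$\pi\big\{\|Q_-\|_{\rm op}>C\beta_{\rm H}^{2/3}q^{2/3}\big\}\le e^{-q}.$$

**Proposition 3.5** (Weak Poincaré inequality). *Suppose Assumptions 2.1 and 2.2(b) hold. Let $q\ge2+\log d$, and let $\tau$ satisfy $\pi\{\|Q_-\|_{\rm op}>\tau^{-2}\}\le e^{-q}$. Suppose*
$$n\ge C\big(1+\tau\sqrt\beta+(q^{3/2}\tau^3\beta_{\rm H}\sqrt d)^{1/2}\big),\qquad J\ge C\log(qdn).$$
*Then every measurable $f$ with $|f|\le1$ satisfies*
$$\operatorname{var}_\pi f\lesssim\Big(1+\frac1{\alpha\tau^2}\Big)\big(\langle f,(I-P)f\rangle_\pi+n^5e^{-q/2}\big).$$

*Proof of Theorem 3.1.* Let $q=C_1\ell$ and $\tau^{-2}=\alpha+C\beta_{\rm H}^{2/3}q^{2/3}$. If $V$ is convex, take $\tau^{-2}=\alpha$ instead. By Proposition 3.4, we may apply Proposition 3.5, and we take the smallest admissible $n$ and $J$. Since the spectrum of $P$ lies in $[0,1]$,
$$\operatorname{var}_\pi Pf\le\operatorname{var}_\pi f-\langle f,(I-P)f\rangle_\pi\le(1-c\alpha\tau^2)\operatorname{var}_\pi f+n^5e^{-q/2}.$$
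As $P$ preserves the bound $|f|\le1$, we can iterate:
$$\operatorname{var}_\pi P^Nf\le e^{-c\alpha\tau^2N}+\frac{n^5e^{-q/2}}{c\alpha\tau^2}.$$
Both $n$ and $1/(\alpha\tau^2)$ are polynomial in $\kappa,\kappa_{\rm H},d,q$. For large $C_1$ and $N\asymp\ell/(\alpha\tau^2)$, the right side is therefore at most $\varepsilon^2/M$. By Cauchy–Schwarz, $|\mu_0P^Nf-\pi f|^2\le M\operatorname{var}_\pi P^Nf\le\varepsilon^2$.

The number of queries is
$$O(NnJ)=\widetilde O\Big(\frac1{\alpha\tau^2}+\frac{\sqrt\beta}{\alpha\tau}+\frac{\beta_{\rm H}^{1/2}d^{1/4}}{\alpha\sqrt\tau}\Big).$$
Substituting the value of $\tau$ gives both bounds. ∎

## 4 Technical overview and road map

**Curvature (§5).** Negative curvature $-R$ limits ballistic motion to times of order $R^{-1/2}$. The left side of (F1) is non-negative, so $Q$ cannot be very negative along a slowly varying vector field. We apply this to the columns of powers of $Q_-$, whose variation is controlled by $\beta_{\rm H}$. In effect $R\approx\beta_{\rm H}^{2/3}$.

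**Discretization (§6).** Ordinary leapfrog has energy error $h^2\beta\sqrt d$ even for Gaussians, which couples $\kappa$ to $d$. The midpoint rule conserves quadratic energies, so its energy error involves only $\beta_{\rm H}$. When $h\approx\beta^{-1/2}$ it is far from the Hamiltonian flow. However, it stays close to a flow with a matrix-valued mobility, and the hypocoercive estimate survives that change. Each trajectory then costs about $\sqrt{\beta/R}$ queries, and about $R/\alpha$ trajectories are needed.

**Lower bound (§7).** We build a scale mixture of Gaussians in which the law of the scale depends on the trace of an inverse matrix. Sampling requires about $R/\alpha$ independent noisy measurements of that trace. A rescaled Wishart matrix makes each measurement cost $\sqrt{\beta/R}$ queries.

**Cold start (§8).** A cold start visits events of probability $e^{-D}$, where the negative curvature can reach $(\beta_{\rm H}^2D)^{1/3}$. At that scale, each step of the proximal sampler is nearly Gaussian and can be implemented with Chebyshev polynomials.

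## 5 Negative curvature

The cold-start analysis needs a second estimate, which is better than Proposition 3.4 far in the tail.

**Lemma 5.1.** *Under Assumption 2.1, for $0<R\le\beta$,*
$$\pi\{\|Q_-\|_{\rm op}\ge R\}\le(12\beta/R)^d\exp\big(-R^3/(128\beta_{\rm H}^2)\big).$$

### 5.1 Proofs

*Proof of Proposition 3.4.* Fix an integer $j\ge2$. The matrix field $\Phi:=Q_-^j$ is $C^1$ with bounded derivative. Apply (F1) to each column of $\Phi$ and sum. Since the left sides are non-negative,
$$\mathbb E_\pi\operatorname{tr}Q_-^{2j+1}\le\mathbb E_\pi\sum_k\|\partial_k\Phi\|_{\rm F}^2.$$

At a given point, work in an eigenbasis of $Q$, and let $\lambda_a\ge0$ be the eigenvalues of $Q_-$. The Daleckii–Krein formula [Bha97, §V.3] expresses $(\partial_k\Phi)_{ab}$ as $(\nabla^3V)_{abk}$ times a divided difference of $s\mapsto(s_-)^j$. That divided difference is at most $j\max(\lambda_a,\lambda_b)^{j-1}$ in absolute value. Therefore
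$$\sum_k\|\partial_k\Phi\|_{\rm F}^2\le2j^2\sum_a\lambda_a^{2j-2}\sum_{b,k}(\nabla^3V)_{abk}^2\le2j^2\beta_{\rm H}^2\operatorname{tr}Q_-^{2j-2}.$$

Put $s_i:=d^{-1}\mathbb E_\pi\operatorname{tr}Q_-^i$. We have shown $s_{2j+1}\le2j^2\beta_{\rm H}^2s_{2j-2}$. Jensen's inequality gives $s_{2j-2}\le s_{2j+1}^{(2j-2)/(2j+1)}$, so $s_{2j+1}\le(2j^2\beta_{\rm H}^2)^{(2j+1)/3}$. By Markov's inequality,
$$\pi\{\|Q_-\|_{\rm op}>e\,(2j^2\beta_{\rm H}^2)^{1/3}\}\le d\,e^{-2j-1}.$$
Take $j=\lceil q\rceil$. ∎

*Proof of Lemma 5.1.* Take an $R/(4\beta)$-net of the unit sphere of size at most $(12\beta/R)^d$. If $\|Q_-(x)\|_{\rm op}\ge R$, some vector $v$ in the net has $v^\top Q(x)v\le-R/2$. Put $s:=R/(4\beta_{\rm H})$. Then $v^\top Qv\le-R/4$ on the segment $x+[-s,s]v$, so
$$\pi(x)\le e^{-Rs^2/8}\sqrt{\pi(x+sv)\,\pi(x-sv)}.$$
Integrate over such $x$, apply Cauchy–Schwarz, and sum over the net. ∎

## 6 Analysis of the algorithm

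### 6.1 One step of the integrator

Define the mobility $\Gamma_t(x):=(I+\frac{t^2}4Q(x))^{-1}$. For $(x_t,p_t):=\Theta_t(x,p)$, define the defects $a_t,b_t$ by
$$\dot x_t=\Gamma_t(x_t)\,p_t+a_t,\qquad \dot p_t=-\Gamma_t(x_t)\nabla V(x_t)+b_t,\tag{6.1}$$
where the dot denotes differentiation in the step size $t$.

**Lemma 6.1** (Local errors). *Suppose $\beta h^2\le1$ and $q\ge2+\log d$. Suppose also that $q^{3/2}h^3\beta_{\rm H}\sqrt d\le\vartheta\le1$ and $J\ge C\log(qd/\vartheta)$. For $(x,p)\sim\boldsymbol\pi$,*
$$\Big\|\sup_{|t|\le h}|H(x_t,p_t)-H(x,p)|\Big\|_q+\sup_{|t|\le h}\big(\|a_t\|_q+h\|b_t\|_q\big)\lesssim\vartheta.$$

### 6.2 Proofs

#### 6.2.1 Proof of Lemma 6.1

Rescale space so that $h=1$. Then $\beta\le1$ and $\beta_{\rm H}\le1$. Put $\omega:=\nabla H(x,p)=(\nabla V(x),p)$. Steps 1–3 treat $J=\infty$.

**Step 1: exact formulas.** Let $m:=\lim_l m^l$, $g:=\nabla V(m)$ and $v:=p-\frac t2g$. Then
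$$x=m-\tfrac t2v,\qquad x_t=m+\tfrac t2v,\qquad p_t=v-\tfrac t2g.$$
Differentiating $m=x+\frac t2p-\frac{t^2}4\nabla V(m)$ gives $\dot m=\frac12\Gamma_t(m)p_t$. Set $\Delta_s:=Q(m+sv)-Q(m)$ and
$$\rho:=\nabla V(x_t)-g-\tfrac t2Q(m)v=\int_0^{t/2}\Delta_sv\,\mathrm ds.$$
From $x_t=2m-x$ and $p_t=p-tg$ we obtain
$$\dot x_t=\Gamma_t(m)p_t,\qquad\dot p_t=-\Gamma_t(m)\big(\nabla V(x_t)-\rho\big).\tag{6.2}$$
Since $\Gamma_t(m)-\Gamma_t(x_t)=\frac{t^2}4\Gamma_t(x_t)\Delta_{t/2}\Gamma_t(m)$, the defects are
$$a_t=\tfrac{t^2}4\Gamma_t(x_t)\Delta_{t/2}\Gamma_t(m)p_t,\qquad b_t=\Gamma_t(m)\rho-\tfrac{t^2}4\Gamma_t(x_t)\Delta_{t/2}\Gamma_t(m)\nabla V(x_t).$$

**Step 2: the defects.** Call a matrix field on phase space *tame* if it has operator norm $O(1)$ and is $O(\beta_{\rm H})$-regular in the sense of Appendix A. Tameness is preserved by sums, products, averages, and inverses of bounded norm. The maps $(x,p)\mapsto m,v$ have bounded Jacobians, so $Q(m+sv)$ is tame for $|s|\le1$.

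Let $\widetilde Q$ be the average of $Q$ over the segment $[x,m]$. Then $g=\nabla V(x)+\frac t2\widetilde Qv$, so
$$v=(I+\tfrac{t^2}4\widetilde Q)^{-1}\big(p-\tfrac t2\nabla V(x)\big).$$
Thus $v$ has the form $N\omega$ with $N$ tame. The same follows for $g$, $p_t$ and $\nabla V(x_t)$.

For any tame $N$, the field $\Delta_sN$ is tame and $\|\Delta_sN\|_{\rm F}\lesssim\beta_{\rm H}|\omega|$. Lemma A.1 gives $\|\Delta_sN\omega\|_q\lesssim q\beta_{\rm H}\sqrt d$. Hence
$$\|a_t\|_q+\|b_t\|_q+\|\rho\|_{2q}+\sup_{|s|\le1}\|\Delta_sv\|_{2q}\lesssim q\beta_{\rm H}\sqrt d\le\vartheta/\sqrt q.\tag{6.3}$$

**Step 3: the energy.** The energy error is
$$e_t=V(m+\tfrac t2v)-V(m-\tfrac t2v)-t\,\nabla V(m)\cdot v.$$
As a function of $(m,v)$, it satisfies $\nabla_ve_t=\frac t2\int_0^{t/2}(\Delta_s-\Delta_{-s})v\,\mathrm ds$. So $\|\nabla_ve_t\|_{2q}\lesssim\vartheta/\sqrt q$ by (6.3).

The change of variables $(m,v)\mapsto(x,p)=(m-\frac t2v,\,v+\frac t2\nabla V(m))$ has Jacobian determinant $\det(I+\frac{t^2}4Q(m))$, which does not depend on $v$. The conditional law $\lambda$ of $v$ given $m$ therefore has density proportional to $e^{-H(x,p)}$, and it is $\frac34$-strongly log-concave.

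Its reflection $\check\lambda$ under $v\mapsto-v$ has density proportional to $e^{-H(x_t,p_t)}$, with the same normalizing constant. So $\log(\lambda/\check\lambda)=e_t$. The log-Sobolev inequality for $\check\lambda$ gives
$$0\le\mathsf{KL}(\lambda\|\check\lambda)=\mathbb E[e_t\mid m]\le\mathbb E[\,|\nabla_ve_t|^2\mid m].$$
Combining this with (F3), applied conditionally on $m$, yields $\|e_t\|_q\lesssim\vartheta+\vartheta^2\lesssim\vartheta$.

By (6.2), $\dot e_t=p_t\cdot\Gamma_t(m)\rho$, so $\|\dot e_t\|_q\lesssim\vartheta\sqrt d$. Since $e_0=0$,
$$\mathbb E\sup_t|e_t|^q\le q\int_{-1}^1\|e_t\|_q^{q-1}\|\dot e_t\|_q\,\mathrm dt\le q\sqrt d\,(C\vartheta)^q.$$
As $q\ge\log d$, this gives $\|\sup_t|e_t|\|_q\lesssim\vartheta$.

**Step 4: finite $J$.** The iteration contracts by $1/4$, so $|m^l-m|\lesssim4^{-l}|\omega|$. Differentiating it in $t$ gives
$$|\dot m^{l+1}-\dot m|\le\tfrac14|\dot m^l-\dot m|+C4^{-l}(1+|\omega|)^2,$$
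hence $|\dot m^J-\dot m|\lesssim2^{-J}(1+|\omega|)^2$. So $(x_t,p_t)$ and its $t$-derivative differ from their values at $J=\infty$ by $O(2^{-J}(1+|\omega|)^2)$. Consequently $a_t$, $b_t$ and $e_t$ change by $O(2^{-J}(1+|\omega|)^4)$, uniformly in $t$. By Lemma A.1, this has $L^q$ norm $O(2^{-J}(d+q)^2)=O(\vartheta)$. ∎

#### 6.2.2 Proof of Proposition 3.5

Rescale space so that $\tau=1$ and $h=1/n$. By approximation in $L^2(\pi)$, we may assume that $f$ is smooth. Let $\eta$ be a small absolute constant, chosen at the end. Until then, implied constants do not depend on $\eta$.

Take the constant $C$ in the proposition large in terms of $\eta$, and apply Lemma 6.1 with $\vartheta=c\eta/n$. This gives
$$\beta h^2\le\eta,\quad h^2\beta_{\rm H}\sqrt d\le\eta,\quad\big\||a_t|+|b_t|\big\|_q\le\frac\eta e,\quad\Big\|\sup_{|t|\le h}|H\circ\Theta_t-H|\Big\|_q\le\frac{\eta}{e(n+1)}.\tag{6.4}$$

**Step 1: the test function.** Let $u:=(I-\mathcal L)^{-1}f=\int_0^\infty e^{-s}e^{s\mathcal L}f\,\mathrm ds$, which is $C^2$ by elliptic regularity. Put
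$$r:=f-u=-\mathcal Lu,\qquad K:=\|r\|^2+\|\nabla u\|^2.$$
Then $|r|\le2$, and $|\nabla u|\lesssim1+\sqrt\beta\lesssim n$ by (F2). The Poincaré inequality for $u$ gives $\operatorname{var}_\pi f\le(1+1/\alpha)K$. It therefore suffices to show $K\lesssim\langle f,(I-P)f\rangle_\pi$ in the case
$$K\ge\eta^{-2}n^5e^{-q/2}.\tag{6.5}$$
We use (6.5) to absorb all rare events. For instance, Bochner's identity and the hypothesis on $Q_-$ give
$$\|\nabla^2u\|^2+\mathbb E_\pi\nabla u^\top Q_+\nabla u=\|r\|^2+\mathbb E_\pi\nabla u^\top Q_-\nabla u\le K+Cn^4e^{-q}\lesssim K.\tag{6.6}$$

On phase space define
$$w:=p\cdot\nabla u,\qquad y:=p^\top\nabla^2u\,p-\nabla V\cdot\nabla u.$$
Then $\mathbb E[w\mid x]=0$, $\|w\|=\|\nabla u\|$ and $\mathbb E[y\mid x]=-r$. Also $\|y\|^2=\|r\|^2+2\|\nabla^2u\|^2\lesssim K$.

**Step 2: the mobility is harmless.** Fix $|t|\le h$ and put $E:=\Gamma_t-I$. This matrix commutes with $Q$, and $\|E\|_{\rm op}\le\eta$. It is $O(h^2\beta_{\rm H})$-regular, so $|\operatorname{div}E|\lesssim\eta$ by (6.4). We claim
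$$\big\|p^\top\nabla^2u\,Ep-\nabla u^\top E\nabla V\big\|\lesssim\eta\sqrt K.\tag{6.7}$$
The function inside the norm equals
$$\big[p^\top\nabla^2u\,Ep-\operatorname{tr}(\nabla^2u\,E)\big]+\operatorname{div}_\pi(E\nabla u)-(\operatorname{div}E)\cdot\nabla u.$$
The first and third terms have norms $O(\eta\|\nabla^2u\|)$ and $O(\eta\|\nabla u\|)$. For the second, apply (F1) to $Y=E\nabla u$. Here
$$\|\nabla Y\|_{\rm F}\lesssim\eta\big(\|\nabla^2u\|_{\rm F}+|\nabla u|\big),\qquad Y^\top QY\le\eta^2\,\nabla u^\top Q_+\nabla u.$$
Now (6.6) proves (6.7).

**Step 3: change of measure.** Let $z_0\sim\boldsymbol\pi$ and $z_T=(x_T,p_T):=\Psi_T(z_0)$. Define
$$\mathcal G:=\Big\{\sup_{T\le1}|H(z_T)-H(z_0)|\le\eta\Big\},\qquad\|\phi\|_{\mathcal G}:=\|\phi\mathbf 1_{\mathcal G}\|.$$
Since $\Psi_T$ preserves volume, the law of $z_T$ restricted to $\mathcal G$ has a density $\sigma_T\le e^\eta$ with respect to $\boldsymbol\pi$. We claim that
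$$|\sigma_T-1|\le2\eta+\mathbf 1_{\mathcal B_T}\qquad\text{for a set with }\boldsymbol\pi(\mathcal B_T)\lesssim ne^{-q}.\tag{6.8}$$

Call a point $z$ *calm* if $\sup_{|t|\le h}|H(\Theta_tz)-H(z)|\le\eta/(n+1)$. By (6.4), this fails with probability at most $e^{-q}$. Write $T=jh+t$. Given a point $z$, reconstruct the trajectory with $z_T=z$, and inspect its points in the order
$$z,\ z_{jh},\ z_{(j-1)h},\dots,z_0,\ z_{(j+1)h},\dots,z_{nh}.$$
Let $\mathcal B_T$ be the set of $z$ for which one of them is not calm. The first such point is a volume-preserving image of $z$, with energy within $\eta$ of $H(z)$. So $\boldsymbol\pi(\mathcal B_T)\le e^\eta(n+2)e^{-q}$. Outside $\mathcal B_T$, the event $\mathcal G$ holds and $\sigma_T(z)=e^{H(z)-H(z_0)}$. This proves (6.8).

Since $|r|\le2$ and $\|w\|_4\lesssim n$, (6.5) and (6.8) give
$$\|(\sigma_T-1)r\|+\|(\sigma_T-1)w\|\lesssim\eta\sqrt K.\tag{6.9}$$

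**Step 4: derivatives along the path.** The path $T\mapsto z_T$ is continuous and piecewise $C^1$. On $[jh,(j+1)h]$ it obeys (6.1), with defects $a,b$ evaluated at $z_{jh}$. Let subscripts $T$ denote evaluation at $z_T$. Then $\dot u_T=w_T+\xi_T$ and $\dot w_T=y_T+\zeta_T$, where
$$\xi_T=\nabla u\cdot(Ep+a),\qquad\zeta_T=\big(p^\top\nabla^2u\,Ep-\nabla u^\top E\nabla V\big)+a\cdot\nabla^2u\,p+b\cdot\nabla u.$$
Split according to whether $|a|+|b|\le\eta$. By (6.4) and the density bound for $z_{jh}$,
$$\big\|(|a|+|b|)\mathbf 1_{|a|+|b|>\eta}\big\|_{\mathcal G}\lesssim e^{-q/2}.$$
Combine this with (6.5), (6.6), (6.7) and Cauchy–Schwarz. For every random variable $\phi$ with $|\phi|\le2$, we obtain
$$\|\xi_T\|_{\mathcal G}\lesssim\eta\sqrt K,\qquad\mathbb E\,\mathbf 1_{\mathcal G}|\phi\,\zeta_T|\lesssim\eta\sqrt K\big(\|\phi\|_{\mathcal G}+\sqrt K\big).\tag{6.10}$$

**Step 5: putting the bounds together.** Let $\chi(T):=6T(1-T)$, and define
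$$B:=-\mathbb E\,\mathbf 1_{\mathcal G}\int_0^1(f_T-f_0)\,\frac{\mathrm d}{\mathrm dT}(\chi w_T)\,\mathrm dT,\qquad\mathcal E:=\int_0^1\|f_T-f_0\|_{\mathcal G}^2\,\mathrm dT.$$
On $\mathcal G$ the acceptance probability is at least $e^{-\eta}$, so $\mathcal E\lesssim\langle f,(I-P)f\rangle_\pi$. By Cauchy–Schwarz and (6.10),
$$|B|\lesssim\sqrt{K\mathcal E}+\eta K.$$

On the other hand, $\chi$ vanishes at both endpoints, so the term $f_0$ contributes nothing to $B$. Write $f=u+r$ and integrate the $u$ term by parts:
$$B=\mathbb E\,\mathbf 1_{\mathcal G}\int_0^1\big(\chi\,\dot u_Tw_T-\chi\,r_T\dot w_T-\dot\chi\,r_Tw_T\big)\,\mathrm dT.$$
By (6.10) and then (6.9),
$$B=\int_0^1\mathbb E_{\boldsymbol\pi}\big[\sigma_T(\chi w^2-\chi ry-\dot\chi rw)\big]\,\mathrm dT+O(\eta K)=\|\nabla u\|^2+\|r\|^2+O(\eta K).$$
Thus $K\lesssim\sqrt{K\mathcal E}+\eta K$. Choosing $\eta$ small gives $K\lesssim\mathcal E$. ∎

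## 7 Lower bound

### 7.1 The instance

We fix three absolute constants in this order: a large $\theta$, a small $\delta_0$, and a large $L_0$. Take $L\ge L_0$ and an integer $n$ with $L/\delta_0^2\le n\le d/100$. (The letters $n$ and $m$ have new meanings in this section.) Put
$$\nu:=100n,\qquad k:=d/\nu,\qquad\delta:=\sqrt{L/n}\le\delta_0,\qquad m:=\lceil\theta/\delta\rceil\le n.$$

Let $\mathcal W_d(N)$ be the law of $XX^\top$ for a standard Gaussian $d\times N$ matrix $X$. Write $x=(y,z)\in\mathbb R^n\times\mathbb R^{d-n}$, and let $\Pi$ be the projection onto $y$. For a hidden bit $b\in\{0,1\}$, draw
$$W\sim\mathcal W_d(d-n+\nu+bm),\qquad A:=\Lambda W\Lambda,\qquad\Lambda:=\operatorname{diag}\big(\nu^{-1/2}I_n,\ \tfrac{\sqrt d}\nu I_{d-n}\big).$$
The Schur complement $S_b:=((A^{-1})_{yy})^{-1}$ satisfies $\nu S_b\sim\mathcal W_n(\nu+bm)$.

For $t\in[0,\delta]$, put
$$\gamma_t:=\mathcal N\big(0,(A+t\Pi)^{-1}\big),\qquad F_b(t):=\tfrac12\log\det(I+tS_b^{-1}).$$
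Let $\widehat F$ be defined like $F_0$, but with the eigenvalues of $S_0$ clipped to $[\frac12,2]$. The deterministic function $\bar F:=\mathbb E\widehat F$ satisfies $0\le\bar F'\le n$ and $\bar F''\le-n/18$. The potential is
$$V(x):=\tfrac12x^\top Ax+\psi\big(\tfrac12|y|^2\big),\qquad e^{-\psi(s)}:=\int_0^\delta e^{\bar F(t)-ts}\,\mathrm dt.$$
It is minimized at $0$. Since $\det(A+t\Pi)=e^{2F_b(t)}\det A$, the target is the mixture
$$\pi=\int_0^\delta\gamma_t\,\varrho(t)\,\mathrm dt,\qquad\varrho\propto e^{\bar F-F_b}.$$
The warm start is $\mu_0:=\gamma_0$.

**Lemma 7.1** (The instance is admissible and reveals $b$). *There is a deterministic threshold $s_*$ such that, for each $b$, the following hold with probability at least $0.96$.*

1. *Assumptions 2.1 and 2.2(a) hold with $\beta\lesssim k^2$, $\beta_{\rm H}\lesssim1$ and $1/\alpha\lesssim L$.*
2. *$\chi^2(\mu_0\|\pi)\lesssim\sqrt L$.*
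3. *$\pi\{|y|^2>s_*\}$ is at least $0.45$ if $b=0$, and at most $0.03$ if $b=1$.*

**Lemma 7.2** (Each query carries little information). *Consider an algorithm that receives $j$ samples from $\mu_0$ and then adaptively computes $N\le d/2$ products with $W$. The KL divergence between the laws of its transcript under $b=0$ and $b=1$ is $O(jm^2/n+Nm^2/d)$.*

### 7.2 Proofs

*Proof of Theorem 3.2.* Put $L:=c\min\{d,\kappa,\kappa_{\rm H}^{2/3}\}$ and $n:=\lceil\max\{L/\delta_0^2,\ Cd\sqrt{L/\kappa}\}\rceil$. For small $c$ we have $n\le d/100$, and $k\asymp\min\{d/L,\sqrt{\kappa/L}\}$.

Replace $V(x)$ by $V(\sqrt\lambda\,x)$, with $\lambda$ a suitable constant multiple of $L\alpha$. By Lemma 7.1, the rescaled instance has log-Sobolev constant at most $1/\alpha$, and its two condition numbers are $O(k^2L)\le\kappa$ and $O(L^{3/2})\le\kappa_{\rm H}$. It also satisfies $\chi^2(\mu_0\|\pi)\le\kappa$.

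The function $\psi$ is known, so each query can be simulated by at most two products with $W$. If the sampler is correct, its output satisfies $|y|^2>s_*$ with probability at least $0.96\cdot0.35>0.33$ when $b=0$. When $b=1$, this probability is at most $0.17$. By Pinsker's inequality, the divergence in Lemma 7.2 is at least $1/20$.

Since $m^2\lesssim n/L$, that divergence is $O(j/L+N/(kL))$. Hence, if $j\le c'L$, the number of queries is
$$\Omega(kL)=\Omega\big(\min\{d,\sqrt{\kappa L}\}\big)=\Omega\big(\min\{d,\kappa,\kappa^{1/2}\kappa_{\rm H}^{1/3}\}\big).\qquad∎$$

*Proof of Lemma 7.1.*

**Step 1: the good event.** Realize $S_1=S_0+\Delta$, where $\nu\Delta\sim\mathcal W_n(m)$ is independent of $S_0$. With probability at least $0.99$, all of the following hold:

- $S_0$ and $S_1$ have spectra in $[\frac12,2]$;
- $\operatorname{tr}\Delta\in[m/200,\,m/50]$;
- $\|W\|_{\rm op}\lesssim d$ and $\|W^{-1}\|_{\rm op}\lesssim d/\nu^2$.

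The last bound follows from [RV09]: a Gaussian $N'\times d$ matrix has smallest singular value below $\epsilon(\sqrt{N'}-\sqrt{d-1})$ with probability at most $(C\epsilon)^{N'-d+1}+e^{-cN'}$. The others are standard concentration bounds. On this event,
$$\|A\|_{\rm op}\lesssim k^2,\qquad\|A^{-1}\|_{\rm op}\le\|(A^{-1})_{yy}\|_{\rm op}+\|(A^{-1})_{zz}\|_{\rm op}\lesssim1.$$

For an $O(1)$-Lipschitz function $\phi$, the Gaussian Poincaré inequality gives $\operatorname{var}\operatorname{tr}\phi(S_0)\lesssim n/\nu\lesssim1$. Thus $\operatorname{var}\widehat F'(t)\lesssim1$ for each $t$, and $\mathbb E\sup_t|\widehat F-\bar F|\lesssim\delta$. At a further cost of $0.03$ in probability, we may assume
$$\sup_t|F_0-\bar F|\le0.01,\qquad|F_0'(t)-\bar F'(t)|\le C\quad\text{for }t\in\{\delta/2,\,3\delta/4\}.$$
Finally,
$$F_0'(t)-F_1'(t)=\tfrac12\int_0^1\operatorname{tr}\big[(S_0+s\Delta+t)^{-2}\Delta\big]\,\mathrm ds\asymp m\asymp\theta/\delta.$$
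For both values of $b$, the density $\varrho$ is therefore within a constant factor of $1/\delta$. If $b=0$, then $\varrho([0,\delta/2])\ge0.48$. If $b=1$ and $\theta$ is large, then $\varrho([0,3\delta/4])\le0.01$.

**Step 2: smoothness.** Let $s=|y|^2/2$, and consider the log-concave density proportional to $e^{\bar F(t)-ts}$ on $[0,\delta]$. Its first three cumulants are $\psi'$, $-\psi''$ and $\psi'''$.

Its variance $\varsigma^2$ is $O(1/n)$, by strong log-concavity. For $s\ge2n$ the density decays at rate at least $s/2$, so $\varsigma^2\lesssim1/s^2$. Hence $\varsigma^2\lesssim1/(n+s)$ for all $s$. Log-concavity also gives $|\psi'''|\lesssim\varsigma^3$.

The Hessian of $\psi(|y|^2/2)$ is $\psi'I_n+\psi''yy^\top$, which has operator norm $O(1)$. Its derivative in a unit direction has Frobenius norm $O(\varsigma^2|y|\sqrt n+\varsigma^3|y|^3)=O(1)$.

**Step 3: the log-Sobolev inequality.** Put $G(t)^2:=\gamma_t(f^2)$, $e(t):=\gamma_t(|\nabla f|^2)$, and $e_*:=\int_0^\delta e(t)\,\mathrm dt\lesssim\delta\,\mathbb E_\pi|\nabla f|^2$. Each $\gamma_t$ has covariance $O(1)$, so
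$$\operatorname{ent}_\pi f^2\le C\,\mathbb E_\pi|\nabla f|^2+\operatorname{ent}_\varrho G^2.$$
Gaussian integration by parts gives
$$|\operatorname{cov}_{\gamma_t}(f^2,|y|^2)|\lesssim\sqrt{e(t)\,\gamma_t(f^2|y|^2)}.$$
This implies $\gamma_t(f^2|y|^2)\lesssim nG^2+e$. Since $(G^2)'=-\frac12\operatorname{cov}_{\gamma_t}(f^2,|y|^2)$, we get $|(G^2)'|\lesssim\sqrt{ne}\,G+e$. Therefore
$$\Big|\frac{\mathrm d}{\mathrm dt}\sqrt{G^2+e_*}\Big|\lesssim\sqrt{ne}+\frac e{\sqrt{e_*}}.$$
Integrating shows $(\sup G-\inf G)^2\lesssim(n\delta+1)e_*$. Rothaus' lemma [BGL14, §5.1] states that $\operatorname{ent}G^2\le\operatorname{ent}(G-\mathbb EG)^2+2\operatorname{var}G$. It gives
$$\operatorname{ent}_\varrho G^2\lesssim(\sup G-\inf G)^2\lesssim(n\delta^2+\delta)\,\mathbb E_\pi|\nabla f|^2\lesssim L\,\mathbb E_\pi|\nabla f|^2.$$

**Step 4: warmness.** For $t\le n^{-1/2}$ we have $\int\gamma_0^2/\gamma_t=\det(I-t^2S_b^{-2})^{-1/2}\lesssim1$. These components carry weight $\gtrsim1/(\delta\sqrt n)=L^{-1/2}$ in $\pi$. Convexity of $s\mapsto1/s$ then gives $\int\gamma_0^2/\pi\lesssim\sqrt L$.

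**Step 5: the test.** Under $\gamma_t$, the statistic $|y|^2$ has mean $2F_b'(t)$, which decreases in $t$, and variance at most $8n$. Put $s_*:=2\bar F'(5\delta/8)$.

If $b=0$ and $t\le\delta/2$, the mean exceeds $s_*$ by at least $n\delta/72-C$. If $b=1$ and $t\ge3\delta/4$, it is below $s_*$ by at least the same amount, because $F_1'\le F_0'$. Since $n\delta=\sqrt{nL}$ and $L$ is large, Chebyshev's inequality and Step 1 prove item 3. ∎

*Proof of Lemma 7.2.* The trigamma bound gives $\mathsf{KL}(\chi^2_r\|\chi^2_{r+m})\lesssim m^2/r$ for chi-squared laws. We apply the chain rule for KL divergence.

Suppose $W\sim\mathcal W_d(N')$. After multiplication by $\Lambda$, a sample from $\mu_0$ is a vector $\tilde x\sim\mathcal N(0,W^{-1})$. The joint density of $(W,\tilde x)$ is proportional to
$$(\det W)^{(N'-d)/2}\exp\big(-\tfrac12\operatorname{tr}[W(I+\tilde x\tilde x^\top)]\big).$$
So $\tilde x$ is distributed as a standard Gaussian vector divided by the square root of an independent $\chi^2_{N'-d+1}$ variable. Since $N'-d\ge99n$, the sample contributes $O(m^2/n)$. Given $\tilde x$, a known linear change of variables turns $W$ into a $\mathcal W_d(N'+1)$ matrix. The argument therefore repeats for each sample.

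For the products, we may assume that the queries are orthonormal. After $i$ queries, the Schur complement of $W$ on the remaining directions has law $\mathcal W_{d-i}(N'-i)$ and is independent of the transcript [BHSW20]. The next answer is determined by the transcript and one column of this matrix. That column has the form $(s,\sqrt s\,g)$, where $s\sim\chi^2_{N'-i}$ and $g$ is an independent standard Gaussian. Each product thus contributes $O(m^2/d)$. ∎

## 8 Acceleration from a cold start

The proximal sampler [LST21] with parameter $R$ alternates the steps
$$Y\sim\mathcal N(X,I/R),\qquad X\sim\pi_Y\propto e^{-U},\quad\text{where }U:=V+\tfrac R2|\cdot-Y|^2.$$
Under Assumption 2.2(a), each iteration divides the order-2 Rényi divergence $\log(1+\chi^2)$ to $\pi$ by at least $1+\alpha/R$ [CCSW22]. We choose
$$\varepsilon':=e^{-C_0\ell},\qquad r:=C_1\sqrt{D\ell/R},\qquad R:=\alpha+C_2\ell^2(\beta_{\rm H}^2D)^{1/3},$$
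where each constant is large relative to the previous one. Call $y$ *good* if, under $\pi_y$, the event
$$\{|X-y|\le r,\ Q(X)\succeq-RI/10\}\tag{8.1}$$
has probability at least $1-\varepsilon'$.

**Lemma 8.1.** *For good $y$, one can sample within $O(\varepsilon')$ of $\pi_y$ in total variation using $\widetilde O(1+\sqrt{\beta/R})$ queries.*

### 8.1 Proofs

*Proof of Theorem 3.3.* The ideal chain is within $\varepsilon/2$ of $\pi$ after $O(\ell R/\alpha)$ iterations.

At stationarity, (8.1) fails for the pair $(X,Y)$ with probability at most $2e^{-C_1^2D\ell/4}$, by Gaussian concentration and Lemma 5.1. At every iteration of the ideal chain, the pair formed by $Y$ and the new $X$ has Rényi divergence at most $D$ from its stationary law. By Cauchy–Schwarz, (8.1) then fails with probability at most $\varepsilon'^2$. So $Y$ is good with probability at least $1-\varepsilon'$.

Implement each step by Lemma 8.1 with a fixed query budget, and couple with the ideal chain. The accumulated error is $O(\varepsilon'\ell R/\alpha)\le\varepsilon/2$. The total cost is $\widetilde O(R/\alpha+\sqrt{\beta R}/\alpha)$, as claimed. ∎

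*Proof of Lemma 8.1.*

**Step 1: a Gaussian proposal.** Let $\mathcal K$ be the ball of radius $3r$ around $y$. Since $4r\beta_{\rm H}\le R/10$ and $y$ is good, $U$ is $R/2$-strongly convex on $\mathcal K$.

The restriction of $\pi_y$ to $\mathcal K$ has mean squared distance at most $2d/R$ from its mode. Most of its mass lies within $r$ of $y$. So the mode lies within $2r$ of $y$, and it is a critical point of $U$.

An accelerated gradient method with feasible iterates [Lan20, Ch. 3] finds a point $\hat x$ that approximates this mode to any accuracy $e^{-O(\ell)}r$. Chebyshev approximation of $s^{-1/2}$ gives a polynomial $B$ in $\nabla^2U(\hat x)$ with
$$\|B\nabla^2U(\hat x)B-I\|_{\rm op}\le e^{-C\ell},\qquad\|B\|_{\rm op}\le2/\sqrt R.$$
Finding $\hat x$, and each multiplication by $B$, costs $\widetilde O(1+\sqrt{\beta/R})$ queries.

We propose $x=\hat x+B\xi$ with $\xi\sim\mathcal N(0,I)$. This lies in $\mathcal K$ with probability at least $3/4$. The density ratio of $\pi_y$ to the proposal is proportional to $e^{-w(\xi)}$, where
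$$w(\xi):=U(\hat x+B\xi)-U(\hat x)-|\xi|^2/2.$$

**Step 2: the weights concentrate.** Let $w_0$ be $w$ minus its second-order Taylor polynomial at $0$. By the accuracy in Step 1, $|w-w_0|\le1/2$ whenever $x\in\mathcal K$ or $|\xi|^2\le C_1^2D\ell$.

The Hessian of $w_0$ is Frobenius-Lipschitz with constant $\epsilon:=8\beta_{\rm H}R^{-3/2}\le8C_2^{-3/2}\ell^{-3}D^{-1/2}$. Also $\nabla w_0(\xi)=N\xi$, where $N:=\int_0^1\nabla^2w_0(s\xi)\,\mathrm ds$. Lemma A.1 and (F3) give
$$\|w_0-\bar w\|_q\lesssim\epsilon q\sqrt{d+q},\qquad\bar w:=\mathbb Ew_0.$$
Taking $q=4C_0\ell s$ yields
$$\mathbb P\{|w_0-\bar w|>s\}\le e^{-4C_0\ell s}\qquad\text{for }\tfrac12\le s\le2D.$$
On $\{x\in\mathcal K\}$ we have $|w_0|\le\beta_{\rm H}(6r)^3\le D$. Moreover $|\bar w|\lesssim\epsilon d^{3/2}$, so $|\bar w|\le D$. Integrating the tail bound shows that $\{|w-\bar w|>1\}$ has probability $O(\varepsilon')$, both under the proposal and under $\pi_y$ restricted to $\mathcal K$.

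**Step 3: rejection sampling.** Draw one reference point $\xi_0$. Then draw up to $C\ell$ proposals, accepting each with probability
$$\mathbf 1_{x\in\mathcal K}\,\min\{1,\ e^{w(\xi_0)-w(\xi)-2}\}.$$
Except with probability $O(\varepsilon')$, we have $|w(\xi_0)-\bar w|\le1$. The exponent then lies in $[-4,0]$ whenever $|w(\xi)-\bar w|\le1$. So some proposal is accepted except with probability $\varepsilon'$, and its law is within $O(\varepsilon')$ of $\pi_y$. ∎

## Appendix A. Helper lemma

Call a $C^1$ matrix field $N$ *$\epsilon$-regular* if contracting any one slot of the tensor $\nabla N$ with a unit vector leaves a matrix of Frobenius norm at most $\epsilon$. If $N$ is defined on $\mathbb R^{d'}$ and has $d'$ columns, its row-wise divergence then satisfies $|\operatorname{div}N|\le\epsilon\sqrt{d'}$.

**Lemma A.1.** *Consider a probability measure proportional to $e^{-\Phi}$ on $\mathbb R^{d'}$, with $\|\nabla^2\Phi\|_{\rm op}\le1$. Put $\omega:=\nabla\Phi$ and let $q\ge2$. Then $\|\omega\|_q\le\sqrt{d'+q}$. If $N$ is $\epsilon$-regular and $\|N\|_{\rm F}\le\epsilon|\omega|$, then*
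$$\|N\omega\|_q\lesssim\epsilon\sqrt{q(d'+q)}.$$

*Proof.* Integration by parts gives
$$\mathbb E|\omega|^q=\mathbb E\operatorname{div}(|\omega|^{q-2}\omega)\le(d'+q)\,\mathbb E|\omega|^{q-2}.$$
With Jensen's inequality, this proves the first claim.

Put $Y:=N\omega$, so that $\|\nabla Y\|_{\rm F}\le2\epsilon|\omega|$. Integrating by parts again,
$$\mathbb E|Y|^q=\mathbb E\operatorname{div}(|Y|^{q-2}N^\top Y)\le\mathbb E|Y|^{q-1}|\operatorname{div}N|+(q-1)\,\mathbb E|Y|^{q-2}\|N\|_{\rm F}\|\nabla Y\|_{\rm F}.$$
By Hölder's inequality, $\|Y\|_q^2\le\epsilon\sqrt{d'}\,\|Y\|_q+2q\epsilon^2(d'+q)$. ∎
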